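\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\Si{\mathbf{\Sigma}}
\newcommand\Gs{\mathsf G}
\newcommand\Fs{\mathsf F}
\newcommand\Us{\mathsf U}
\newcommand\dsf{\mathsf d}
\newcommand\rsf{\mathsf r}
\newcommand\Acal{\mathcal A}
\newcommand\Ecal{\mathcal E}
\newcommand\Vcal{\mathcal V}
\newcommand\D{\mathbb D}
\newcommand\Z{\mathbb Z}
\newcommand\uu{\mathbf u}
\newcommand\vv{\mathbf v}
\newcommand\ww{\mathbf w}
\newcommand\yy{\mathbf y}
\newcommand\ff{\mathbf f}
\newcommand\uno{\mathbf 1}
\newcommand\wt{\widetilde}
\newcommand\ord{\operatorname{ord}}
\newcommand\sh{\mathrm{sh}}
\newcommand\lo{\mathrm{lo}}
\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
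\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}
\newtheorem{exa}[equation]{Example.}

\begin{document}
\title[Random walks on context-free pairs]{Random walks on context-free pairs of groups: depth, long jumps, and dyadic exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local limit theorem, with a complete asymptotic expansion, on the Schreier graph of an arbitrary context-free pair of groups. The step distribution has to generate the group as a semigroup and to have all exponential moments. We assume neither irreducibility of the cone types, nor symmetry, nor finite range. The exponent of the polynomial term is $1-2^{-k}$ ($k\ge0$) or $1+2^{-k}$ ($k \ge 1$), and $k$ is at most the depth of the graph, a number read off from its cones. All these exponents occur, and no fixed exponential moment is sufficient. This extends the three-case theorem of {\sc Woess}. It also gives the $n^{-3/2}$ law on non-elementary virtually free groups for non-symmetric walks with superexponential tails.
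\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

This paper continues the study of random walks on context-free graphs that was carried out by {\sc Woess}~\cite{W}.

We begin with the setting. Let $G$ be a finitely generated group and $K$ a subgroup of infinite index. Take a finite alphabet $\Si$ with a fixed-point-free involution $a\mapsto a^{-1}$, and a surjective monoid homomorphism $\psi:\Si^*\to G$ with $\psi(a^{-1})=\psi(a)^{-1}$. The empty word is $\epsilon$, and $|g|$ denotes the word length of $g\in G$. For a coset $x=Kg$ and a word $w$ we put $xw=Kg\psi(w)$. The \emph{Schreier graph} $X$ has the right cosets of $K$ as vertices and an edge labelled $a$ from $x$ to $xa$, for all $x$ and $a$. Its root is $o=K$, and $d$ is its metric. Taking $G$ free, one obtains in this way every infinite, connected, symmetric and fully deterministic labelled graph.

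The pair $(G,K)$ is \emph{context-free} if $\psi^{-1}(K)$ is a context-free language. A \emph{cone} is a connected component of the complement of a ball $B(o,n)$, $n \ge 0$. By {\sc Ceccherini-Silberstein and Woess}~\cite{CW}, the pair is context-free exactly when $X$ is a context-free graph in the sense of {\sc Muller and Schupp}~\cite{MS}: its cones form finitely many isomorphism classes of labelled graphs. This is assumed from now on. The class is large. The finitely generated groups that act faithfully on a finite union of such graphs are precisely the finitely generated subgroups of Thompson's group $V$, see \cite{BDPR}.

Let $\mu$ be a probability measure on $G$ such that
\begin{enumerate}
\item[(A)] the support of $\mu$ generates $G$ as a semigroup;
\item[(B)] $\sum_g \mu(g)M^{|g|}<\infty$ for every $M>1$ (\emph{superexponential tails}).
\end{enumerate}
The random walk on $X$ has the transition matrix $P$ with entries $p(x,y)=\mu(\{g: xg=y\})$. The \emph{Green function}
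$$
\Gs(x,y|z)=\sum_{n \ge 0} p^{(n)}(x,y)\,z^n
$$
has a radius of convergence $R\in[1,\infty)$ that does not depend on $x,y$. The \emph{period} and the \emph{strong period} are
$$
\dsf=\gcd\{n\ge1: p^{(n)}(o,o)>0\},\qquad
\dsf_s=\gcd\{n\ge1:\textstyle\inf_x p^{(n)}(x,x)>0\}.
$$
The second set is non-empty by (A), and $\dsf$ divides $\dsf_s$. We write $\rsf(x,y)$ for the residue class modulo $\dsf$ that contains all $n$ with $p^{(n)}(x,y)>0$.

The main result of \cite{W}, Theorem 4.20 there, states that $p^{(n)}(x,y)$ is asymptotic to $R^{-n}n^{-\lambda}$ times a possibly oscillating factor, with $\lambda\in\{0,1/2,3/2\}$. It has three hypotheses: $X$ carries an \emph{irreducible} tree set, the support of $\mu$ is \emph{symmetric}, and this support is \emph{finite}. We remove the first two and replace the third by (B). Theorem \ref{thm:main} gives a complete asymptotic expansion, whose leading term is
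\begin{equation}\label{eq:intro}
p^{(n)}(x,y)\sim c_{x,y}(n)\,R^{-n}\,n^{-\lambda},\qquad n\in \rsf(x,y).
\end{equation}
Here $c_{x,y}(n)$ is positive and $\dsf_s$-periodic, and
\begin{equation}\label{eq:list}
\lambda=1-2^{-k}\;\;(0\le k\le h)\qquad\text{or}\qquad\lambda=1+2^{-k}\;\;(1\le k\le h),
\end{equation}
where $h=h(X)$ is the \emph{depth} of Definition \ref{def:depth}. Graphs with an irreducible tree set have depth one, which accounts for the three cases of \cite{W}. The result is sharp in two ways. Every exponent $1\pm2^{-k}$ with $k\ge1$ is realised by a simple random walk on a graph of depth $k$, and $\lambda=0$ occurs too. Also, the theorem fails if (B) is required only for one fixed $M$, however large.

Let us compare this with earlier work. {\sc Lalley}~\cite{La1} proved the $n^{-3/2}$ law for finite range walks on free groups. Trichotomies under irreducibility hypotheses were found by {\sc Lalley}~\cite{La2} for regular languages, and by {\sc Nagnibeda and Woess}~\cite{NW} for trees with finitely many cone types. More recently, {\sc Chevalier}~\cite{Ch} obtained complete expansions for possibly non-symmetric and periodic walks of finite range, on free groups and on trees with a cofinite group action. For unbounded jumps, the reference result is that of {\sc Gou\"ezel}~\cite[Thm.~1.4]{Go2}, which builds on \cite{GL} and \cite{Go1}. It gives the $n^{-3/2}$ law for measures with (A) and (B) on all non-elementary hyperbolic groups, but it requires $\mu$ to be symmetric, also on free groups. Our Corollary \ref{cor:vf} removes the symmetry for virtually free groups and adds the full expansion. To our knowledge this is new already for free groups, except for special measures such as those carried by the factors of a free product \cite[\S17]{Wbook}. Other hyperbolic groups are not treated here.

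The exponents $1-2^{-k}$ are known from comb lattices, see {\sc Gerl}~\cite{Ge} and {\sc Cassi and Regina}~\cite{CR}. The mechanism behind them is that of {\sc Banderier and Drmota}~\cite{BD}, who showed that finite positive systems of polynomial or entire equations have dyadic exponents. For finitely supported $\mu$, the list \eqref{eq:list} without the bound $h$ can be deduced from their theorem, applied to the first return function. Our Proposition \ref{pro:system} is a variant of that theorem. We prove it because our equations are only known to converge on a bounded domain, and because we need the whole circle of convergence.

Two steps are new. In \S\ref{sec:systems} we show that the infinite system of equations produced by unbounded jumps reduces \emph{exactly} to a finite positive system, which converges beyond the critical point. In \S\ref{sec:rw} we bound $k$ by the depth, through an injection of paths. Performing a jump letter by letter is a form of the linearization trick, see {\sc Bordenave and Dubail}~\cite{BoDu}. Infinite systems of generating functions were treated before with compactness methods by {\sc Lalley}~\cite{La3} and by {\sc Drmota, Gittenberger and Morgenbesser}~\cite{DGM}.

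\section{Cones and the depth of a context-free graph}\label{sec:cones}

Let $C$ be a component of $X\setminus B(o,n)$. Its \emph{boundary} $\partial C$ is the finite set of its vertices at distance $n+1$ from $o$. These are the vertices of $C$ from which some edge leaves $C$. The \emph{successors} of $C$ are the components of $C\setminus\partial C$, and they are again cones. An edge that leaves a successor $D$ goes from $\partial D$ to $\partial C$.

Boundary vertices are recognised inside $C$ by a missing label. So an isomorphism of cones preserves boundaries, successors, successors of successors, and so on. We also note:
\begin{equation}\label{eq:nbhd}
\begin{gathered}
\text{if a cone $D\subset C$ lies at least $m$ generations below $C$,}\\
\text{then $C$ contains the $m$-neighbourhood of $D$.}
\end{gathered}
\end{equation}
Indeed, a path of length at most $m$ that starts in $D$ cannot reach $B(o,n)$.

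\begin{dfn}\label{def:depth}
A cone is \emph{repetitive} if it properly contains a cone isomorphic to itself. Write $C\succeq D$ if there is an injection $D\to C$ that preserves labelled edges; its image need not be a cone. Write $C\succ D$ if $C\succeq D$ holds and $D\succeq C$ does not. The \emph{depth} $h(X)$ is the largest $h$ for which there is a chain $C^{1}\succ\dots\succ C^{h}$ of repetitive cones.
\end{dfn}

Since $X$ is infinite and has finitely many cone types, $1\le h(X)<\infty$.

An irreducible tree set $\Ecal$ in the sense of \cite[\S2]{W} is a family of infinite connected subgraphs with finite boundaries, called cuts. We use only the following of its properties. There are finitely many maximal cuts, and they cover $X$ up to a finite set. Each vertex lies in finitely many cuts. Each infinite set meets infinitely many cuts, because $\Ecal$ tessellates $X$. Each cut contains an isomorphic copy of every cut.

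\begin{lem}\label{lem:depthone}
If $X$ has an irreducible tree set, then $h(X)=1$.
\end{lem}

\begin{proof}
Let $C$ and $C'$ be repetitive cones. There are copies of $C'$ arbitrarily far from $o$. A sufficiently remote one meets a maximal cut $E'$ and avoids its boundary. Being connected, it lies in $E'$. The cone $C$ is infinite, so some cut $E$ meets $C$ and avoids the finite set $\partial C$. Then $E\subset C$. As $E$ contains a copy of $E'$, we get $C\succeq C'$. Thus no two repetitive cones are strictly comparable.
\end{proof}

\section{Equations associated with the cones, and their dependency di-graphs}\label{sec:systems}

Let $\Fs(x,y|z)$ and $\Us(y|z)$ be the generating functions of the time of the first visit to $y$ from $x$, and of the first return to $y$. Here $\Fs(y,y|z)=1$. For $|z|<R$ one has
\begin{equation}\label{eq:GFU}
\Gs(x,y|z)=\frac{\Fs(x,y|z)}{1-\Us(y|z)}\,,\qquad\text{and}\qquad \Us(y|R)\le1 .
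\end{equation}
For $A\subset X$, let $\Gs_A(x,y|z)$ be the part of $\Gs(x,y|z)$ that comes from trajectories with all positions in $A$.

By (A), each $\psi(a)$ is a product of elements of the support of $\mu$. Fix one such product for every $a \in \Si$. There are $\ell\in\mathbb N$ and $M>1$ such that, in each of these products, the word lengths of the factors add up to at most $\ell$, and the product of their $\mu$-values is at least $1/M$.

\begin{lem}\label{lem:harnack}
For all $x,y,y_*\in X$,
$$
\Gs_{X\setminus\{y_*\}}(x,y|R)\le M^{d(y_*,x)+d(y_*,y)}.
$$
\end{lem}

\begin{proof}
We may assume $x,y\ne y_*$. There is a trajectory from $y_*$ to $x$ with probability at least $M^{-d(y_*,x)}$. Let $\pi_1$ be its part that starts with the last visit to $y_*$. In the same way, take a trajectory $\pi_2$ from $y$ to $y_*$ that has probability at least $M^{-d(y_*,y)}$ and visits $y_*$ only at its end. The map $\pi\mapsto\pi_1\pi\pi_2$ sends the trajectories from $x$ to $y$ in $X\setminus\{y_*\}$ injectively to first returns to $y_*$. Now use $R\ge1$ and $\Us(y_*|R)\le1$.
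\end{proof}

Choose a shortest word for each $g\in G$, and regard $\mu$ as a measure on $\Si^*$.

\begin{lem}\label{lem:weight}
There are numbers $1\le q_1\le q_2\le\dots$ tending to $\infty$ such that $\omega(n)=q_1\cdots q_n$, with $\omega(0)=1$, satisfies
$$
\sum_{w}\mu(w)\,\omega(|w|)\,B^{|w|}<\infty\qquad\text{for every }B>1.
$$
\end{lem}

\begin{proof}
Let $a_n$ be the total mass of the words of length $n$. By (B), $a_n^{1/n}\to0$. Put $q_n=\min\{n,\ \inf_{m\ge n}a_m^{-1/(2m)}\}$. Then $\omega(n)\le q_n^n\le a_n^{-1/2}$, and $\sum_n a_n^{1/2}B^n<\infty$.
\end{proof}

Since $q_n\to\infty$, we have $M^n=O(\omega(n))$ and $\sum_{m\le n}\omega(m)=O(\omega(n))$.

We now perform the jumps letter by letter. A \emph{state} is a pair $(x,w)\in X\times\Si^*$, where $x$ is the position and $w$ is the unread part of the current jump. The state $(x,\epsilon)$ is the \emph{rest} at $x$. There are two kinds of moves:
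$$
\begin{array}{lll}
\text{\emph{drawing}:}& (x,\epsilon)\to(x,w)\ \text{ if }\mu(w)>0, &\text{with weight }\mu(w)z;\\[2pt]
\text{\emph{reading}:}& (x,aw)\to(xa,w), &\text{with weight }1.
\end{array}
$$
A \emph{run} is a finite, possibly empty, sequence of consecutive moves. Its weight is the product of their weights. A run from rest to rest with $n$ drawings is the same as a sequence of $n$ increments of the random walk. The rests which it visits are the positions of the walk.

Fix $x_0,y_0\in X$. Let $C_1,\dots,C_r$ be cones that represent all types. Put $C_0=X$, and let $\partial C_0$ be a ball around $o$ that contains $x_0$ and $y_0$. The successors of $C_0$ are the components of $X\setminus\partial C_0$. For each successor $D$ of one of $C_0,\dots,C_r$, fix an isomorphism $\phi_D:D\to C_{j(D)}$ with $j(D)\ge1$. Let $\kappa$ be the largest number of successors of any $C_i$.

Set $\Omega_i=\partial C_i\times\Si^*$. An \emph{index} is a triple $T=(i,\alpha,\beta)$ with $0\le i\le r$ and $\alpha,\beta\in\Omega_i$. We write $i(T)=i$. A \emph{$T$-run} is a run from $\alpha$ to $\beta$ with all positions in $C_i$. When $i=0$, we require in addition that no drawing takes place at $y_0$. Let $f_T(z)$ be the total weight of the $T$-runs, and let $H_i(z)$ be the matrix over $\Omega_i$ with these entries. Then
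\begin{equation}\label{eq:FU}
\begin{aligned}
\Fs(x_0,y_0|z)&=H_0(z)\bigl((x_0,\epsilon),(y_0,\epsilon)\bigr),\\
\Us(y_0|z)&=z\sum_w\mu(w)\,H_0(z)\bigl((y_0,w),(y_0,\epsilon)\bigr).
\end{aligned}
\end{equation}

Let $zL_i$ be the matrix of the permitted drawings in $\partial C_i$, and $N_i$ the matrix of the readings within $\partial C_i$. For a successor $D$ of $C_i$, we record the entrances and exits in two $0$-$1$ matrices. The matrix $I_D$ over $\Omega_i\times\Omega_{j(D)}$ has a $1$ at $\bigl((x,aw),(\phi_D(xa),w)\bigr)$ whenever $xa\in D$. The matrix $O_D$ over $\Omega_{j(D)}\times\Omega_i$ has a $1$ at $\bigl((\phi_D(x),aw),(xa,w)\bigr)$ whenever $x\in\partial D$ and $xa\notin D$. For a family $Y=(Y_i)$ of matrices, where $Y_i$ is indexed by $\Omega_i$, define
\begin{equation}\label{eq:Phi}
W_i(z,Y)=zL_i+N_i+\sum_D I_DY_{j(D)}O_D\,,\qquad
\Phi_i(z,Y)=\sum_{n\ge0}W_i(z,Y)^n ,
\end{equation}
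where $D$ ranges over the successors of $C_i$.

We regard such expressions as power series with coefficients in $[0,\infty]$, ordered coefficientwise. A system $Y=\Phi(z,Y)$ of this kind has a \emph{least solution}, namely the limit of the iteration that starts at $0$. The least solution lies below every $Y$ with $\Phi(z,Y)\le Y$.

A $T$-run splits uniquely into moves within $\partial C_i$ and sojourns in successors of $C_i$. By induction, the $m$-th iterate of \eqref{eq:Phi} counts the runs that stay at distance less than $m$ from $\partial C_i$. Hence $H=(H_i)$ is the least solution of $Y=\Phi(z,Y)$.

For a state $\alpha=(x,w)$ put $\omega(\alpha)=\omega(|w|)$. For matrices indexed by states we use the submultiplicative norm
$$
\|A\|=\sup_\alpha\frac1{\omega(\alpha)}\sum_\beta|A(\alpha,\beta)|\,\omega(\beta).
$$
The matrices $N_i$, $I_D$, $O_D$ have norm at most $1$, and $\|L_i\|<\infty$ by Lemma \ref{lem:weight}.

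\begin{lem}\label{lem:bounded}
$\|H_i(R)\|<\infty$ for $i=0,\dots,r$.
\end{lem}

\begin{proof}
Fix $\alpha=(x,v) \in \Omega_i$. Below, the constants $c,c',c''$ do not depend on $\alpha$. The runs without a drawing contribute at most $\sum_{m\le|v|}\omega(m)\le c\,\omega(\alpha)$ to $\sum_\beta H_i(R)(\alpha,\beta)\,\omega(\beta)$.

Consider a run to $\beta=(y,w)$ with at least one drawing. Its first drawing takes place at $xv$. Its last drawing produces a word $uw$ and takes place at $yu^{-1}$. All rests from the first drawing to the last one avoid $y_*$, where $y_*=o$ if $i\ge1$, and $y_*=y_0$ if $i=0$. Since $\partial C_i$ is finite, Lemma \ref{lem:harnack} bounds the total weight of these runs at $z=R$ by
$$
\sum_u\Gs_{X\setminus\{y_*\}}(xv,yu^{-1}|R)\,R\,\mu(uw)\le c\,M^{|v|}\sum_uM^{|u|}\mu(uw).
$$
Multiply by $\omega(|w|)$, sum over $\beta$, and put $w'=uw$. By Lemma \ref{lem:weight}, the result is at most
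$$
c'M^{|v|}\sum_{w'}(|w'|+1)\,M^{|w'|}\,\omega(|w'|)\,\mu(w')\le c''\omega(\alpha).\qedhere
$$
\end{proof}

The next step is the reduction to finitely many equations. Given $N\ge1$, call an index \emph{short} if both of its words have length at most $N$, and \emph{long} otherwise. There are finitely many short indices. Split a family of matrices accordingly as $Y=Y^\sh+Y^\lo$.

Let $\yy=(y_T)$ be indeterminates attached to the short indices. We view $\yy$ as a family of matrices whose long entries are zero. Define
\begin{equation}\label{eq:Z}
Z^{(0)}=0,\qquad Z^{(m+1)}=\Phi^\lo(z,\yy+Z^{(m)}),\qquad Z(z,\yy)=\lim_mZ^{(m)},
\end{equation}
and put
$$
\Psi(z,\yy)=\Phi^\sh\bigl(z,\yy+Z(z,\yy)\bigr).
$$
Add one more variable $y_\bullet$, with
$$
\Psi_\bullet(z,\yy)=z\sum_w\mu(w)\,\Phi_0\bigl(z,\yy+Z(z,\yy)\bigr)\bigl((y_0,w),(y_0,\epsilon)\bigr),
$$
and put $f_\bullet(z)=\Us(y_0|z)$. Let $\Vcal$ consist of $\bullet$ and the short indices, and let $\ff=(f_T)_{T\in\Vcal}$. We write $\uno$ for a vector of ones.

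\begin{pro}\label{pro:finite}
The vector $\ff(z)$ is the least solution of the finite system $y_T=\Psi_T(z,\yy)$, $T\in\Vcal$, and $\ff(R)$ is finite. If $N$ is large enough, then there is $\varepsilon>0$ such that
$$
\Psi_T\bigl(R+\varepsilon,\ \ff(R)+\varepsilon\uno\bigr)<\infty\qquad\text{for all }T\in\Vcal .
$$
\end{pro}

\begin{proof}
Finiteness of $\ff(R)$ follows from Lemma \ref{lem:bounded} and \eqref{eq:GFU}.

For given $\yy$, the family $Z(z,\yy)$ is the least solution of the long equations. Hence $Z(z,H^\sh)\le H^\lo$. It follows that $Y=H^\sh+Z(z,H^\sh)$ satisfies $\Phi(z,Y)\le Y$, so that $Y\ge H$, and therefore $Y=H$. Together with \eqref{eq:FU}, this shows that $\ff$ solves the finite system. Any solution $\yy$ of the finite system gives the solution $\yy+Z(z,\yy)$ of the full one. So it lies above $\ff$.

Write $H^*=H(R)$ and $W_i^*=W_i(R,H^*)$. For a non-negative matrix $E$ over $\Omega_i$,
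\begin{equation}\label{eq:perturb}
\sum_{n\ge0}(W_i^*+E)^n=H_i^*+\sum_{m\ge1}H_i^*(EH_i^*)^m .
\end{equation}
By Lemma \ref{lem:bounded}, there is $\eta>0$ such that, for every $i$, the last sum has norm at most $1$ whenever $\|E\|\le\eta$. Note that $\eta$ does not depend on $N$.

Let $\Pi$ be the diagonal projection onto the states whose word is longer than $N$. A reading shortens the word by one letter. Therefore $\|I_D\Pi\|\le1/q_N$ and $\|\Pi O_D\|\le1/q_N$. A matrix $A$ that has only long entries equals $\Pi A+(I-\Pi)A\Pi$, whence
\begin{equation}\label{eq:long}
\|I_DAO_D\|\le2\|A\|/q_N .
\end{equation}
Choose $N$ with $2\kappa/q_N\le\eta/2$. Then choose $\varepsilon>0$ such that
$$
\Bigl\|\varepsilon L_i+\varepsilon\sum_DI_D\uno_{j(D)}O_D\Bigr\|\le\eta/2\qquad\text{for all }i,
$$
where $\uno_j$ has a $1$ at each short index and $0$ elsewhere.

Evaluate \eqref{eq:Z} at $z=R+\varepsilon$ and $\yy=(H^*)^\sh+\varepsilon\uno$. We claim that $Z^{(m)}\le(H^*)^\lo+A^{(m)}$, where $A^{(m)}\ge0$ has only long entries and $\|A_i^{(m)}\|\le1$ for all $i$. This is clear for $m=0$. If it holds for $m$, then by \eqref{eq:long}
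$$
W_i(z,\yy+Z^{(m)})\le W_i^*+E\quad\text{for some }E\ge0\text{ with }\|E\|\le\eta .
$$
By \eqref{eq:perturb}, $\Phi_i(z,\yy+Z^{(m)})$ is at most $H_i^*$ plus a non-negative matrix of norm at most $1$. This proves the claim for $m+1$.

By monotone convergence, $\|\Phi_i(z,\yy+Z)\|\le\|H_i^*\|+1$. So $\Psi_T$ is finite at our point for every short $T$. The same holds for $\Psi_\bullet$, since $\sum_w\mu(w)\,\omega(|w|)<\infty$.
\end{proof}

Fix such an $N$. In any finite system with least solution $\ff$, we may replace each variable $y_T$ for which $f_T$ is constant (possibly zero) by that constant. The remaining $f_T$ form the least solution of the remaining equations. The \emph{dependency di-graph} has the remaining $T$ as its vertices. It has an edge $T\to T'$ when $y_{T'}$ occurs in $\Psi_T$ after this substitution. In our system, $\bullet$ and the indices with $i(T)=0$ have no incoming edges.

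\begin{lem}\label{lem:pattern}
Suppose that the dependency di-graph has a walk of length $m\ge1$ from $T$ to $T'$, where $T\ne\bullet$. Then there are a cone $D$ at least $m$ generations below $C_{i(T)}$, an isomorphism $\phi:C_{i(T')}\to D$, and runs $\pi_1,\pi_2$, such that $\pi_1\,\phi(\pi)\,\pi_2$ is a $T$-run for every $T'$-run $\pi$.
\end{lem}

\begin{proof}
Expand $\Psi_T$ according to \eqref{eq:Phi} and \eqref{eq:Z}. A term of $\Phi_T$ is a sequence of moves in which the sojourns in successors are left blank. Each blank carries an index, which records the type of that successor and the first and last state of the sojourn. A blank with a short index $T''$ contributes the factor $y_{T''}$. A blank with a long index is expanded again in the same way.

Thus each term of $\Psi_T$ is a sequence of moves with finitely many blanks, which have short indices and lie in proper subcones. Filling the blanks with copies of runs of the respective indices always gives a $T$-run. If $T\to T'$, then some term has a blank with index $T'$, and all its other blanks belong to non-zero series. Fill those other blanks in any way. This proves the case $m=1$, and the general case follows by composition.
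\end{proof}

\section{Generating functions, singularities, and random walks}\label{sec:rw}

Let $\D=\{z:|z|\le R\}$. By a \emph{positive series} we mean a power series $f$ with non-negative coefficients and $f(R)<\infty$.

\begin{dfn}\label{def:order}
For $k\ge0$, let $\Acal_k$ be the class of continuous functions $f$ on $\D$ that are holomorphic in the interior and have the following property. For each $\zeta$ with $|\zeta|=1$ there is a function $\wt f_\zeta$, holomorphic at $0$, such that
$$
f(z)=\wt f_\zeta(t),\qquad t=\bigl(1-z/(\zeta R)\bigr)^{2^{-k}},
$$
for $z\in\D$ near $\zeta R$. We use the principal branch and abbreviate $\wt f_1$ by $\wt f$.

A positive series has \emph{order} $k$ if it belongs to $\Acal_k$ and $\wt f\,'(0)<0$. Constant series are given the order $0$.
\end{dfn}

For instance, $z$ has order $0$. We have $\Acal_l\subset\Acal_k$ for $l<k$, and a series of order $l$, viewed as an element of $\Acal_k$, has $\wt f\,'(0)=0$. A non-constant series of order $k$ satisfies $f(R)-f(z)\asymp(R-z)^{2^{-k}}$ as $z\uparrow R$. So the order is unique. Moreover, if $f$ and $g$ both have an order, then
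\begin{equation}\label{eq:compare}
f(z)\ge c\,z^e\bigl(g(z)-g(0)\bigr)\ \text{coefficientwise, with }c>0,\ \text{implies}\ \ord f\ge\ord g .
\end{equation}
Indeed, in that case $f(R)-f(z)\ge c\,z^e\bigl(g(R)-g(z)\bigr)$ for $0<z<R$.

As explained in \S\ref{sec:intro}, the following is a variant of the theorem of {\sc Banderier and Drmota}~\cite{BD}.

\begin{pro}\label{pro:system}
Let $\ff$ be the least solution of a finite system $\yy=\Psi(z,\yy)$ with non-negative coefficients. Assume that $\ff(R)$ and $\Psi(R+\varepsilon,\ff(R)+\varepsilon\uno)$ are finite for some $\varepsilon>0$. Then every $f_T$ has an order.

If $\ord f_T=k\ge1$, then some walk from $T$ in the dependency di-graph passes successively through vertices $T_k,\dots,T_1$, where each $T_l$ lies on a directed cycle and $\ord f_{T_l}=l$.
\end{pro}

\begin{proof}
Substitute the constant series as above. The remaining ones are positive and strictly increasing on $(0,R]$. We use induction over the strong components of the dependency di-graph. Let $S$ be a component, and assume the statements for all other components that can be reached from $S$.

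The \emph{inputs} of $S$ are those among $z$ and the $f_{T'}$, $T'\notin S$, that occur in the equations for $S$. There is at least one input, since $\ff_S$ is not constant. Collect them in a vector $\uu(z)$, and let $l$ be the largest of their orders. The equations take the form $\ff_S=\Psi_S(\uu,\ff_S)$, and $\Psi_S$ is holomorphic near $(\uu(z),\ff_S(z))$ for every $z\in\D$. Put
$$
J(z)=\partial_\yy\Psi_S\bigl(\uu(z),\ff_S(z)\bigr),\qquad J=J(R).
$$
For $0<z\le R$, the matrix $J(z)$ is irreducible, or else it is the $1\times1$ zero matrix. For $0<z<R$, differentiation gives
$$
\bigl(I-J(z)\bigr)\ff_S'(z)=\partial_\uu\Psi_S\cdot\uu'(z),
$$
and the right hand side is non-negative and non-zero. Multiplying by a positive left eigenvector, we see that $J(z)$ has spectral radius less than $1$. By continuity, that of $J$ is at most $1$.

Regard the inputs as elements of $\Acal_l$, and put
$$
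\mathbf b=-\partial_\uu\Psi_S\bigl(\uu(R),\ff_S(R)\bigr)\,\wt\uu\,'(0).
$$
This vector is non-negative. It is non-zero, because some input has order $l$.

We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] If $|\zeta|=1$ and $I-J(\zeta R)$ is invertible, then near $\zeta R$ the vector $\ff_S(z)$ is a holomorphic function of $(1-z/(\zeta R))^{2^{-l}}$.
\end{itemize}
Indeed, $\ff_S$ is continuous on $\D$. By the implicit function theorem, it is a holomorphic function of $\uu(z)$ near that point.

\smallskip\noindent
\emph{Case 1: the spectral radius of $J$ is less than $1$.} Since $|J(\zeta R)|\le J$ entrywise, $(*)$ applies to every $\zeta$. So the entries of $\ff_S$ belong to $\Acal_l$. The vector $\wt\ff_S{}'(0)=-(I-J)^{-1}\mathbf b$ is strictly negative, as $(I-J)^{-1}$ is strictly positive. Hence all $f_T$, $T\in S$, have order $l$.

\smallskip\noindent
\emph{Case 2: the spectral radius of $J$ is $1$.} Then every $T\in S$ lies on a directed cycle. Let $\vv$ and $\ww$ be positive left and right eigenvectors of $J$, with $\vv\cdot\ww=1$.

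The map $\Psi_S$ is not affine in $\yy$. Otherwise, multiplying the equation at $z=R$ by $\vv$ would show that $\Psi_S(\uu,0)$ vanishes, and the least solution would be zero. Therefore, with the derivatives taken at $(\uu(R),\ff_S(R))$,
$$
\gamma=\tfrac12\,\vv\cdot\partial_\yy^2\Psi_S[\ww,\ww]>0,\qquad\text{and also}\qquad\beta=\vv\cdot\mathbf b>0 .
$$

We first work near $z=R$. Put $t=(1-z/R)^{2^{-l}}$, and write $\yy=\ff_S(R)+s\ww+\xi$ with $\vv\cdot\xi=0$. Project the equation $\Psi_S(\wt\uu(t),\yy)-\yy=0$ onto $\vv^\perp$ along $\ww$. The eigenvalue $1$ is simple, so $I-J$ is invertible on $\vv^\perp$. The projected equation thus has a locally unique holomorphic solution $\xi(s,t)=O(|t|+|s|^2)$. What remains is the scalar equation
$$
\gamma s^2-\beta t+O\bigl(|s|^3+|st|+|t|^2\bigr)=0 .
$$
Its solutions near the origin are given by $t=(\gamma/\beta)s^2+O(s^3)=\sigma(s)^2$. Here $\sigma$ is holomorphic with real coefficients, $\sigma(0)=0$ and $\sigma'(0)>0$.

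Now take $s=\vv\cdot(\ff_S(z)-\ff_S(R))$, where $z\in\D\setminus\{R\}$ is near $R$. Then $\sigma(s)=\pm t^{1/2}$, and by continuity the sign is constant. It is the minus sign, because $s<0$ for real $z<R$. Hence $s=\sigma^{-1}(-t^{1/2})$. So $\ff_S$ is a holomorphic function of $t^{1/2}$, and its derivative at $0$ is the strictly negative vector $-\ww/\sigma'(0)$.

Next let $|\zeta|=1$ be arbitrary. In view of $(*)$, we may assume that $J(\zeta R)\mathbf e=\mathbf e$ for some $\mathbf e\ne0$. Then, entrywise,
$$
|\mathbf e|\le|J(\zeta R)|\,|\mathbf e|\le J\,|\mathbf e| .
$$
Multiplication by $\vv$ shows that equality holds throughout. Hence $|\mathbf e|$ is strictly positive, and $|J(\zeta R)|=J$.

Call a positive series $g$ \emph{aligned} if $|g(\zeta R)|=g(R)$. By the triangle inequality, this means that $g(\zeta z)=\chi\, g(z)$ identically, for some $\chi$ with $|\chi|=1$. Also by the triangle inequality, if a sum of products of non-zero positive series is aligned, then so is every factor. The entries of $J(z)$ are aligned. As $\Psi_S$ is not affine, some $f_T$ with $T\in S$ is a factor in one of their terms, so that it is aligned. By the equation $f_T=\Psi_T$, the same holds for $f_{T'}$ whenever $T\to T'$. Thus all entries of $\ff_S$ are aligned, and their expansions at $\zeta R$ are rotations of those at $R$.

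We conclude that in Case 2 all $f_T$, $T\in S$, have order $l+1$.

\smallskip
If $l\ge1$, then an input of order $l$ is some $f_{T'}$, and $T'$ can be reached from every $T\in S$. So the statement about walks is inherited in Case 1. In Case 2 we put $T$ itself in front, as $T_{l+1}$.
\end{proof}

This applies to the system of Proposition \ref{pro:finite}. We now bring in the geometry of the cones.

\begin{pro}\label{pro:depth}
In that system, $\ord f_T\le h(X)$ for all $T\in\Vcal$.
\end{pro}

\begin{proof}
Let $T$ lie on a directed cycle, and put $C=C_{i(T)}$. Then $i(T)\ge1$, and $C$ is repetitive by Lemma \ref{lem:pattern}.

\smallskip\noindent
\emph{Claim.} Let $T'=(j,(x,v),(y,w))$ be a vertex of the dependency di-graph with $j\ge1$ and $C\succeq C_j$. Then $\ord f_T\ge\ord f_{T'}$.

\smallskip
Apply Lemma \ref{lem:pattern} to a closed walk at $T$ of length at least $|w|+\ell$. We obtain a cone $D\subset C$ that is isomorphic to $C$. By \eqref{eq:nbhd}, its $(|w|+\ell)$-neighbourhood lies in $C$. Since $f_T$ is not constant, some $T$-run contains a drawing, and hence a rest. The lemma therefore yields a $T$-run $\pi_0$ that visits a rest at some $u\in D$.

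Choose an embedding $\iota:C_j\to D$. Each $T'$-run with at least one drawing begins by reading $v$, which leads to the rest at $xv\in C_j$. Let $\pi$ be the remainder of that run. Then $\iota(\pi)$ is a run within $D$ from the rest at $\iota(xv)$ to the state $(\iota(y),w)$.

We complete $\iota(\pi)$ to a loop by two runs that do not depend on $\pi$. Recall that any edge of $X$ can be traversed by a run from rest to rest that stays within distance $\ell$ of its initial vertex. As $D$ is connected, there is a run $\pi_1$ from the rest at $u$ to the rest at $\iota(xv)$ that stays within distance $\ell$ of $D$. The run $\pi_2$ starts at $(\iota(y),w)$ and reads $w$. It then traverses the edges labelled by $w^{-1}$ back to $\iota(y)$, and after that a path in $D$ to $u$. Both $\pi_1$ and $\pi_2$ stay in $C$.

Insert the loop $\pi_1\,\iota(\pi)\,\pi_2$ into $\pi_0$, at a fixed visit to the rest at $u$. This maps the $T'$-runs with at least one drawing injectively to $T$-runs, and it multiplies their weights by a fixed monomial $c\,z^e$. The claim follows from \eqref{eq:compare}.

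\smallskip
Now suppose that some series in the system has order $k\ge1$. Take $T_k,\dots,T_1$ as in Proposition \ref{pro:system}. The cones $C_{i(T_l)}$ are repetitive, and Lemma \ref{lem:pattern} gives $C_{i(T_{l+1})}\succeq C_{i(T_l)}$. The reverse relation would imply $l\ge l+1$, by the claim. Thus $C_{i(T_k)}\succ\dots\succ C_{i(T_1)}$, and $k\le h(X)$.
\end{proof}

The next fact is due to {\sc Cartwright}~\cite{Ca}; see also \cite[\S9]{Wbook}. We recall the proof, which does not need finite range.

\begin{lem}\label{lem:cartwright}
If $|\zeta|=1$ and $\zeta^{\dsf_s}\ne1$, then $\Gs(x,y|z)$ extends holomorphically to a neighbourhood of $\zeta R$.
\end{lem}

\begin{proof}
There is $m$ with $\zeta^m\ne1$ and $\inf_xp^{(m)}(x,x)>0$. Take $\delta>0$ smaller than this infimum and than $R^{-m}$. Then $Q=P^m-\delta I$ is non-negative. For $0\le i<m$ put
$$
A_i(s)=\sum_jp^{(i+jm)}(x,y)\,s^j,\qquad B_i(s)=\sum_j(P^iQ^j)(x,y)\,s^j .
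$$
The binomial theorem gives $A_i(s)=(1-\delta s)^{-1}B_i\bigl(s/(1-\delta s)\bigr)$ for $0\le s<R^m$. So $B_i$ converges in the open disk of radius $R^m/(1-\delta R^m)$. That disk contains $s/(1-\delta s)$ whenever $|s|\le R^m$ and $s\ne R^m$. Hence $A_i$ extends holomorphically to $s=(\zeta R)^m$. Finally, $\Gs(x,y|z)=\sum_iz^iA_i(z^m)$.
\end{proof}

We are ready for the main result.

\begin{thm}\label{thm:main}
Let $(G,K)$ be a context-free pair with $[G:K]=\infty$ and Schreier graph $X$, and let $\mu$ satisfy {\rm(A)} and {\rm(B)}. There is an integer $k$ with $0\le k\le h(X)$ such that one of the following holds:
\begin{enumerate}
\item $\Gs(x,y|R)=\infty$ for all $x,y$, and we put $\lambda=1-2^{-k}$;
\item $\Gs(x,y|R)<\infty$ for all $x,y$, and $k\ge1$, and we put $\lambda=1+2^{-k}$.
\end{enumerate}
For all $x,y\in X$ there are $\dsf_s$-periodic functions $c_0,c_1,\ldots:\Z\to\mathbb R$ such that, for every $m\ge1$,
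$$
p^{(n)}(x,y)=R^{-n}\,n^{-\lambda}\Bigl(\,\sum_{j=0}^{m-1}c_j(n)\,n^{-j/2^k}+O\bigl(n^{-m/2^k}\bigr)\Bigr)
\qquad\text{as }n\to\infty.
$$
We have $c_0(n)>0$ for all $n\in\rsf(x,y)$. In case {\rm(1)}, and also when $\dsf_s=\dsf$, the function $c_0$ is constant on that residue class.
\end{thm}

\begin{proof}
Apply \S\ref{sec:systems} with $x_0=x$ and $y_0=y$. By Propositions \ref{pro:finite}, \ref{pro:system} and \ref{pro:depth}, both $\Fs=\Fs(x,y|\cdot)$ and $\Us=\Us(y|\cdot)$ have an order, and $k=\ord\Us\le h(X)$. The series $\Us$ is not constant. If $x\ne y$, we can prefix each first passage from $x$ to $y$ with a fixed trajectory from $y$ to $x$ that does not revisit $y$. This gives a first return to $y$, so that $\ord\Fs\le k$ by \eqref{eq:compare}. If $x=y$ then $\Fs=1$. In both cases $\Fs,\Us\in\Acal_k$, with
$$
\wt\Us\,'(0)<0,\qquad\wt\Fs\,'(0)\le0,\qquad\Fs(R)>0 .
$$

By \eqref{eq:GFU}, the function $\Gs=\Gs(x,y|\cdot)$ is, near each point $\zeta R$ of the circle, a meromorphic function $\wt\Gs_\zeta$ of $t=(1-z/(\zeta R))^{2^{-k}}$. By Lemma \ref{lem:cartwright}, only the points with $\zeta^{\dsf_s}=1$ can be singular. So $\Gs$ continues to a larger disk, slit radially outwards from those points.

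Singularity analysis \cite[\S VI.5]{FS} now says that the asymptotic expansion of $p^{(n)}(x,y)$ is obtained by adding the contributions of the terms of these local expansions. The term $t^j$ at $\zeta R$ contributes
\begin{equation}\label{eq:transfer}
(\zeta R)^{-n}\,n^{-1-\theta}\Bigl(\frac1{\Gamma(-\theta)}+\frac{e_1(\theta)}n+\frac{e_2(\theta)}{n^2}+\cdots\Bigr),\qquad\theta=j\,2^{-k},
\end{equation}
which vanishes when $\theta$ is a non-negative integer.

\smallskip
(1) Suppose that $\Us(R)=1$, so that $\Gs(R)=\infty$. The first return times have greatest common divisor $\dsf$. Hence $\Us(\zeta R)=1$ exactly when $\zeta^\dsf=1$. At $\zeta=1$ we have $\wt\Gs(t)=c/t+O(1)$, with $c=-\Fs(R)/\wt\Us\,'(0)>0$. For $\zeta^\dsf=1$ we have $\Gs(\zeta z)=\zeta^{\rsf(x,y)}\Gs(z)$. For all other $\zeta$, the function $\wt\Gs_\zeta$ is holomorphic at $0$. So \eqref{eq:transfer} yields the expansion with $\lambda=1-2^{-k}$, and $c_0(n)=\dsf\,c/\Gamma(2^{-k})$ for $n\in\rsf(x,y)$.

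\smallskip
(2) Suppose that $\Us(R)<1$. Then $\Gs(R)<\infty$, $\Gs\in\Acal_k$, and
$$
\wt\Gs\,'(0)=\frac{\wt\Fs\,'(0)}{1-\Us(R)}+\frac{\Fs(R)\,\wt\Us\,'(0)}{(1-\Us(R))^2}<0 .
$$
We must have $k\ge1$, since otherwise the radius of convergence of $\Gs$ would exceed $R$. So \eqref{eq:transfer} yields the expansion with $\lambda=1+2^{-k}$ and
$$
c_0(n)=\frac1{\Gamma(-2^{-k})}\sum_{\zeta^{\dsf_s}=1}\zeta^{-n}\,\wt\Gs_\zeta{}'(0).
$$
The mean of $c_0$ over a period is $\wt\Gs\,'(0)/\Gamma(-2^{-k})$, which is positive. Hence $c_0(n_1)>0$ for some $n_1$, and necessarily $n_1\in\rsf(x,y)$. For every large multiple $n_2$ of $\dsf$ we have $p^{(n_2)}(y,y)>0$. The inequality $p^{(n+n_2)}(x,y)\ge p^{(n)}(x,y)\,p^{(n_2)}(y,y)$ gives
$$
c_0(n_1+n_2)\ge R^{n_2}\,p^{(n_2)}(y,y)\,c_0(n_1)>0 .
$$
By periodicity, $c_0>0$ on all of $\rsf(x,y)$. If $\dsf_s=\dsf$, then periodicity also shows that $c_0$ is constant there.

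\smallskip
Finally, let $x',y'$ be another pair of vertices. There are $n_0$ and $c>0$ with $p^{(n+n_0)}(x',y')\ge c\,p^{(n)}(x,y)$ for all $n$, and the same holds with the two pairs exchanged. So $\lambda$ does not depend on $x,y$. The value of $\lambda$ determines both $k$ and the case.
\end{proof}

Lemma \ref{lem:depthone} now gives the following.

\begin{cor}\label{cor:irred}
If $X$ has an irreducible tree set, then $\lambda\in\{0,1/2,3/2\}$ for every $\mu$ that satisfies {\rm(A)} and {\rm(B)}.
\end{cor}

If the support of $\mu$ is $\psi(\Si)$, then $\dsf_s\le2$, and $c_0(n)$ has the form $c+(-1)^n\bar c$. This is \cite[Thm.~4.20]{W}. The corollary also covers the non-symmetric supports that were left aside in \cite[Remark 3.6]{W}.

\begin{cor}\label{cor:vf}
Let $G$ be finitely generated and virtually free, but not virtually cyclic, and let $\mu$ satisfy {\rm(A)} and {\rm(B)}.

\smallskip\noindent
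{\rm(a)} If $K$ is finitely generated and has infinite index, then Theorem \ref{thm:main} holds with $\lambda\in\{0,1/2,3/2\}$.

\smallskip\noindent
{\rm(b)} On $G$ itself, $R>1$. For each $g\in G$ there are constants $b_0>0$ and $b_1,b_2,\dots$ such that, for every $m\ge1$,
$$
\mu^{*n}(g)=R^{-n}\,n^{-3/2}\Bigl(b_0+\frac{b_1}n+\dots+\frac{b_{m-1}}{n^{m-1}}+O(n^{-m})\Bigr)
$$
as $n\to\infty$ in $\rsf(1_G,g)$.
\end{cor}

\begin{proof}
(a) The pair is context-free by \cite{CW}. We pass to a finite cover, as in \cite[Cor.~4.21]{W}. Intersecting $K$ with a free subgroup of finite index in $G$, we get a finitely generated free subgroup $K'$ of finite index in $K$. By \cite[Thm.~2.10]{W}, the Schreier graph of such a pair $(G,K')$ has an irreducible tree set. So Corollary \ref{cor:irred} applies to it. Each $n$-step transition probability on $K\backslash G$ is a sum of $[K:K']$ such probabilities on $K'\backslash G$. Hence the two walks have the same $R$ and $\lambda$.

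(b) The group is non-amenable. By theorems of {\sc Kesten} and {\sc Guivarc'h}, every irreducible random walk on such a group has $R>1$ and a finite Green function at $R$; see \cite[Cor.~12.5, Thm.~7.8]{Wbook}. So we are in case (2), and $k=1$ by (a). Translation invariance gives $\dsf_s=\dsf$. Only odd $j$ contribute in \eqref{eq:transfer}, so that the expansion proceeds in integer powers of $1/n$.
\end{proof}

We close with the examples that show sharpness.

\begin{exa}\label{ex:combs}
\emph{All exponents occur.} In each of the following graphs, $G$ is free of rank $q$, and $\mu$ is uniform on the $2q$ letters. Part (a) is a labelled version of the combs of \cite{Ge}, \cite{CR}.

\smallskip
(a) Let $q=k\ge1$ and $X=\Z^k$, with $o=0$ and unit vectors $e_j$. The letter $a_j$ sends $x$ to $x+e_j$ if $x_{j+1}=\dots=x_k=0$, and fixes $x$ otherwise. The cones are the half-combs in the directions $\pm e_j$, so there are $2k$ types. A half-comb of direction $\pm e_j$ does not embed into one of direction $\pm e_l$ when $l>j$. The two half-combs with the same $j$ are exchanged by a symmetry, so neither is strictly above the other. Thus $h(X)\le k$.

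Put $\varphi_j(z)=\Fs(e_j,0|z)$. Decomposition at the first step gives
$$
\varphi_j=\frac z{2q}\Bigl(1+\varphi_j^2+2(q-1-k+j)\,\varphi_j+2\sum_{l>j}\varphi_l\,\varphi_j\Bigr),
$$
that is,
\begin{equation}\label{eq:comb}
\frac{(1-\varphi_j)^2}{\varphi_j}=2q\Bigl(\frac1z-1\Bigr)+2\sum_{l>j}(1-\varphi_l).
\end{equation}
By downward induction on $j$, we get $\varphi_j(1)=1$ and $1-\varphi_j(z)\asymp(1-z)^{2^{-(k-j+1)}}$ as $z\uparrow1$. We have $\Us(o|z)=\frac zq\sum_j\varphi_j(z)$. Hence $R=1$, $\Us(o|1)=1$, and the order is $k$. So $\lambda=1-2^{-k}$ and $h(X)=k$.

\smallskip
(b) Let $q=k+1$, and add a letter $b$ that fixes all vertices of the comb except $o$. At $o$, attach the two branches of the Cayley tree of $G$ that begin with $b^{\pm1}$. The new cones embed into each other and are incomparable with the half-combs, so the depth is still $k$. Equation \eqref{eq:comb} remains valid. Now $\Us(o|z)=\frac zq\bigl(\varphi(z)+\sum_j\varphi_j(z)\bigr)$, where
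$$
\varphi(z)=\frac{q-\sqrt{q^2-(2q-1)z^2}}{(2q-1)z}
$$
is the first passage function along an edge of the $2q$-regular tree. It is holomorphic at $1$, and $\varphi(1)<1$. Hence $R=1$, $\Us(o|1)<1$, and the order is $k$. So $\lambda=1+2^{-k}$.

\smallskip
(c) Let $G$ be free on $a_1,a_2,b$, and let $K=\langle a_1,a_2\rangle$. Then $\Us(o|z)=\frac z3(2+\varphi(z))$, with $\varphi$ as above and $q=3$. At its radius of convergence $3/\sqrt5$, this function has the value $2/\sqrt5+1/5>1$. So $R$ is a simple pole of the Green function, and $\lambda=0$.
\end{exa}

\begin{exa}\label{ex:tails}
\emph{No fixed exponential moment suffices.} Let $G=\Z$ and $K=\{0\}$, and let $1<\alpha<2$. The formula
$$
\sum_m\nu(m)\,s^m=1+\frac{(1-s)^\alpha}{2s}
$$
defines a probability measure $\nu$ with support $\{-1,0,1,\dots\}$. Its characteristic function is $1+\frac12(-i\theta)^\alpha(1+o(1))$ as $\theta\to0$. Gnedenko's local limit theorem \cite[Ch.~4]{IL} gives $\nu^{*n}(0)\sim c\,n^{-1/\alpha}$. Here $c>0$, since stable densities of index $\alpha>1$ are strictly positive.

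Given $B>1$, put $\mu(m)=\varrho\,B^{-m}\nu(m)$, where $\varrho$ is the normalising constant. Then (A) holds, $\sum_m\mu(m)B^{|m|}<\infty$, and
$$
\mu^{*n}(0)=\varrho^n\,\nu^{*n}(0)\sim c\,\varrho^n\,n^{-1/\alpha}.
$$
For $\alpha=3/2$ the exponent is $2/3$, which is not of the form $1\pm2^{-k}$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{BD} C. Banderier and M. Drmota, \emph{Formulae and asymptotics for coefficients of algebraic functions}, Combin. Probab. Comput. 24 (2015), 1--53.

\bibitem{BDPR} C. Bodart, D. D'Angeli, D. Perego and E. Rodaro, \emph{A graph-theoretical characterisation of subgroups of Thompson's group $V$}, arXiv:2608.02111. (The authors report an independent proof by H. Jaspars.)

\bibitem{BoDu} C. Bordenave and B. Dubail, \emph{Markovian linearization of random walks on groups}, arXiv:2011.14127.

\bibitem{Ca} D. I. Cartwright, \emph{Singularities of the Green function of a random walk on a discrete group}, Monatsh. Math. 113 (1992), 183--188.

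\bibitem{CR} D. Cassi and S. Regina, \emph{Random walks on $d$-dimensional comb lattices}, Modern Phys. Lett. B 6 (1992), 1397--1403.

\bibitem{CW} T. Ceccherini-Silberstein and W. Woess, \emph{Context-free pairs of groups I: Context-free pairs and graphs}, European J. Combin. 33 (2012), 1449--1466.

\bibitem{Ch} G. Chevalier, \emph{Asymptotic expansion of passage probability for finite-range random walk on free groups}, arXiv:2507.15392; see also arXiv:2507.15902.

\bibitem{DGM} M. Drmota, B. Gittenberger and J. F. Morgenbesser, \emph{Infinite systems of functional equations and Gaussian limiting distributions}, Discrete Math. Theor. Comput. Sci. Proc. (AofA 2012).

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge Univ. Press, 2009.

\bibitem{Ge} P. Gerl, \emph{Natural spanning trees of $\Z^d$ are recurrent}, Discrete Math. 61 (1986), 333--336.

\bibitem{Go1} S. Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. 27 (2014), 893--928.

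\bibitem{Go2} S. Gou\"ezel, \emph{Martin boundary of random walks with unbounded jumps in hyperbolic groups}, Ann. Probab. 43 (2015), 2374--2404.

\bibitem{GL} S. Gou\"ezel and S. P. Lalley, \emph{Random walks on co-compact Fuchsian groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 129--173.

\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik, \emph{Independent and Stationary Sequences of Random Variables}, Wolters-Noordhoff, 1971.

\bibitem{La1} S. P. Lalley, \emph{Finite range random walk on free groups and homogeneous trees}, Ann. Probab. 21 (1993), 2087--2130.

\bibitem{La2} S. P. Lalley, \emph{Random walks on regular languages and algebraic systems of generating functions}, Contemp. Math. 287 (2001), 201--230.

\bibitem{La3} S. P. Lalley, \emph{Algebraic systems of generating functions and return probabilities for random walks}, in: Dynamics and Randomness II, Kluwer, 2004.

\bibitem{MS} D. E. Muller and P. E. Schupp, \emph{The theory of ends, pushdown automata, and second-order logic}, Theoret. Comput. Sci. 37 (1985), 51--75.

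\bibitem{NW} T. Nagnibeda and W. Woess, \emph{Random walks on trees with finitely many cone types}, J. Theoret. Probab. 15 (2002), 383--422.

\bibitem{Wbook} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge Univ. Press, 2000.

\bibitem{W} W. Woess, \emph{Context-free pairs of groups II -- cuts, tree sets, and random walks}, Discrete Math. 312 (2012), 157--173. Statement numbers refer to the 2009 preprint, arXiv:0911.0134.

\end{thebibliography}
\end{document}
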